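# Approximating Random Utility with Latent Characteristics: Sharp Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed logit with fixed characteristics approximates every random utility model on $n$ alternatives only if it has at least $n-1$ characteristics. Applications use far fewer, tolerate some error, and often estimate characteristics from the data. We determine the worst-case error of such models. Suppose that $K$ characteristics, all fixed effects, and the whole distribution of coefficients are chosen after the true choice probabilities are known. On choice sets of size at most $s\ge3$, the error is of exact order
$$\min\Big\{1,\ \sqrt{s\log(en/s)/(K+1)}\Big\}.$$
The rate holds for every prespecified shock distribution and any additional observed characteristics, provided the total number of characteristics is at most a fixed fraction, less than one, of $n$. Accuracy $\tau$ therefore requires on the order of $\min\{n,\ s\log(en/s)/\tau^2\}$ latent characteristics. Sampling $K+1$ consumers attains the rate, so continuous taste distributions and optimized product embeddings gain at most a constant factor in the worst case.

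## 1 Introduction

A researcher who specifies a random-coefficient demand model must decide how many product characteristics receive random coefficients. McFadden and Train (2000) guarantee that a sufficiently rich mixed logit approximates random utility. Chang, Narita, and Saito (2022) identify what "sufficiently rich" means with $n$ alternatives and fixed characteristics: the characteristic vectors must be affinely independent, so their dimension must be at least $n-1$.

That condition fails in most large markets, and its failure leaves two questions open. First, a prediction need not be exact to be useful, so one wants to know how the error depends on the number of characteristics. Second, characteristics need not be fixed. Factor models and product embeddings estimate them from choice data, in the hope that a few well-chosen dimensions can replace many arbitrary ones.

This paper answers both questions. We give the researcher $K_0$ observed characteristics and $K$ *latent* characteristics. After seeing the true choice probabilities, she chooses the latent characteristics, the fixed effects, and an unrestricted joint distribution of coefficients. She is judged by her largest error over choice sets of size at most $s$. Let $H=s\log(en/s)$, which is, up to constants, the logarithm of the number of these sets.

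Our main result (Theorem 1) is that her worst-case error is of exact order $\min\{1,\sqrt{H/(K+1)}\}$ whenever $s\ge3$ and $K_0+K\le(1-\delta)n$. For small choice sets, the number of latent characteristics needed for accuracy $\tau$ is thus of order $\min\{n,\log n/\tau^2\}$. For unrestricted choice sets, the error of a model with only latent characteristics vanishes if and only if $K/n\to1$. In that case the threshold of Chang, Narita, and Saito survives, to first order, both the tolerance for error and the freedom to choose characteristics.

The contribution is the lower bound. Its difficulty is that choice probabilities do not identify preferences, so a model can fit the data with consumers who look nothing like the true ones. We construct markets in which a good aggregate fit forces the model's consumers to resemble the true ones, and we show that too few characteristics cannot accommodate them.

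Section 2 defines the models. Section 3 states the main result and explains the source of the error. Section 4 treats errors averaged over choice sets. The appendix contains the proofs.

### Related Literature

Our starting point is Chang, Narita, and Saito (2022). They characterize zero approximation error for given characteristics and compute positive errors in examples. Latent characteristics with random coefficients appear in Elrod and Keane (1995), Goettler and Shachar (2001), and Ruiz, Athey, and Blei (2020). Athey and Imbens (2007) ask how many unobserved characteristics are needed to rationalize choices. They allow utility to depend nonparametrically on those characteristics, whereas we keep the linear index used in estimation.

The closest quantitative work is Chierichetti, Kumar, and Tomkins (2021). They show that $O(s\log n/\tau^2)$ sampled rankings approximate any random utility model, and the first bound in our Theorem 1(i) is their sampling argument. For all choice sets and constant accuracy, they also show that about $n^2$ bits and about $n$ logit components are needed, up to logarithmic factors. Chierichetti et al. (2026) study such sketches in the supremum norm. A mixture of $K+1$ logits is a special case of our models, which can have a continuum of consumer types. For this larger class, we obtain a lower bound that is sharp jointly in $n$, $s$, and $K$ and that extends to any fixed fraction of the full dimension.

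Bogomolnaia and Laslier (2007) and Arvanitakis, Chatziafratis, and Luo (2026) bound the dimension needed to represent given individual comparisons. Here only aggregate probabilities are given. Our conclusion resembles the optimality of the Johnson–Lindenstrauss lemma (Larsen and Nelson, 2017), in that a simple random construction cannot be improved by optimization.

The proof borrows several tools. Selecting subpopulations with a few items follows the sketching and privacy lower bounds of Liberty et al. (2016) and Bun, Ullman, and Vadhan (2014). We use the linearity test of Blum, Luby, and Rubinfeld (1993) and the long-code test of Bellare, Goldreich, and Sudan (1998). Recovering a threshold rule from its first-order correlations goes back to Chow (1961), and counting sign patterns to bound dimension goes back to Alon, Frankl, and Rödl (1985).

## 2 Model

**Alternatives and choice sets:** The set $J$ has $n\ge3$ alternatives. For $2\le s\le n$, let $\mathcal D_s=\{D\subset J: 2\le|D|\le s\}$ and $H=s\log(en/s)$. We write $[k]=\{1,\dots,k\}$.

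**Random utility models:** A distribution over strict rankings of $J$ determines the probability $\rho(D,j)$ that $j$ is the best element of $D$. The set of all such functions $\rho$ is $\mathcal P_r$.

**Specification:** Before seeing the data, the researcher fixes observed characteristics $x_j\in\mathbf R^{K_0}$, an absolutely continuous shock distribution $\mu$ on $\mathbf R^J$, and an integer $K\ge0$. The vectors $x_j$ may include polynomials or other transformations of product attributes.

**Definition 1.** A *model with $K$ latent characteristics* consists of vectors $\xi_j\in\mathbf R^K$, fixed effects $\eta_j\in\mathbf R$, and a Borel distribution of coefficients $(\alpha,\beta)\in\mathbf R^{K_0+K}$. Utilities are
$$U_j=\alpha\cdot x_j+\beta\cdot\xi_j+\eta_j+\varepsilon_j, \tag{1}$$
where $\varepsilon\sim\mu$ is independent of $(\alpha,\beta)$. The choice probabilities are $\hat\rho(D,j)=\Pr(U_j>U_l\text{ for all }l\in D\setminus\{j\})$. The set of all such $\hat\rho$ is $\mathcal P_K$.

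Extreme-value shocks give mixed logit, and normal shocks give mixed probit. The case $K=0$ contains the random-coefficient models of Chang, Narita, and Saito with menu-independent fixed effects.

**Approximation errors:** Define
$$d_\infty(\rho,\hat\rho)=\max_{D\in\mathcal D_s}\max_{j\in D}|\rho(D,j)-\hat\rho(D,j)|,\qquad d_{TV}(\rho,\hat\rho)=\max_{D\in\mathcal D_s}\frac12\sum_{j\in D}|\rho(D,j)-\hat\rho(D,j)|.$$
Let $E_\infty(K)=\sup_{\rho\in\mathcal P_r}\inf_{\hat\rho\in\mathcal P_K}d_\infty(\rho,\hat\rho)$, and define $E_{TV}(K)$ in the same way. Then $E_\infty(K)\le E_{TV}(K)\le1$.

## 3 Main Result

**Theorem 1.**

*(i) For every specification with $K\le n$ and every $2\le s\le n$,*
$$E_{TV}(K)\le\min\left\{\sqrt{\frac{H}{K+1}},\ \frac{2(n-K)}n\right\}.$$

*(ii) For each $\delta\in(0,1)$ there are $c>0$ and $n_0$, depending only on $\delta$, such that the following holds. If $n\ge n_0$, $3\le s\le n$, and $K_0+K\le(1-\delta)n$, then for all observed characteristics and every $\mu$,*
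$$E_\infty(K)\ge c\,\min\left\{1,\sqrt{\frac{H}{K+1}}\right\}.$$

The upper bound controls the whole vector of market shares, while the lower bound concerns a single share. Both error measures therefore have the same order, and we write $E(K)$ for either one.

**Corollary 1.** *There is an absolute constant $\tau_0>0$ such that, for large $n$, $3\le s\le n$, $K_0\le n/2$, and $0<\tau\le\tau_0$, the least $K$ with $E(K)\le\tau$ is within absolute constant factors of*
$$\min\Big\{n,\ \frac{s\log(en/s)}{\tau^2}\Big\}.$$

**Corollary 2.** *Let $K_0=0$. Along any sequence with $n\to\infty$, $3\le s\le n$, and $K\le n$,*
$$E(K)\to0\quad\text{if and only if}\quad\min\Big\{\frac H{K+1},\ 1-\frac Kn\Big\}\to0.$$

There are thus only two ways to obtain uniform approximation. One is to have enough dimensions to store a representative sample of consumers. The other is to have almost one dimension per product.

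We add three remarks. First, $K_0$ does not appear in the rate. In the worst case, $n/2$ observed characteristics with unrestricted random coefficients improve a model with $K\le n/4$ latent ones by at most a constant factor.

Second, the errors affect assortment decisions. Suppose that $s<n$ and that a model misses $\rho(D,j)$ by $\tau$. Give $j$ a margin of one and the rest of $D$ a margin of zero. Give a product outside $D$ the margin $(\rho(D,j)+\hat\rho(D,j))/2$. A seller who uses the model to choose between offering $D$ and offering that product alone loses $\tau/2$ per customer. Conversely, with margins in $[0,1]$, optimizing over any collection of assortments of size at most $s$ loses at most $2d_{TV}(\rho,\hat\rho)$.

Third, the theorem concerns worst cases, and its constants are not optimized. A particular market can be much easier to approximate. We also do not determine the order of the error when $K_0+K=n-o(n)$.

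### 3.1 The Source of the Approximation Error

The difficult market has $v$ consumer segments, and each consumer has $k$ binary tastes. Most products receive a score that is a linear function of these tastes, with random weights that differ across segments. The remaining products serve as measuring devices. Some mark utility levels, some reveal one taste, and some attract specified segments. The last group lets a choice set of size $s$ screen out any collection of segments, even when $v$ is of order $H$.

A single taste shifts a market share by about $1/\sqrt k$. Suppose that a model has errors much smaller than this. We show that its consumers can be assigned segments and tastes, and that they then rank most products approximately by the true scores. We also show that the assigned tastes are diverse: across segments, they span on the order of $kv$ directions.

A counting argument shows that model (1) cannot reproduce this many random scores unless $K+1$ is at least of order $kv$ or $K_0+K$ is close to $n$. Taking $k$ to be a large multiple of $(K+1)/H$ gives the lower bound.

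### 3.2 Estimated Shock Distributions

Some restriction on the shocks is necessary, since an arbitrary joint distribution chosen after seeing the data would reproduce any random utility model. Independent shocks, however, may be estimated freely.

**Proposition 1.** *Theorem 1 remains true if the researcher may add to (1) terms $\zeta_j$ that are independent of each other and of $(\alpha,\beta,\varepsilon)$, with arbitrary distributions chosen after seeing $\rho$.*

### 3.3 Additional Result for Binary Choice Sets

When $K$ is polynomially smaller than $n$, pairwise comparisons already force the same rate.

**Proposition 2.** *Let $s=2$. The conclusion of Theorem 1(ii) holds if $K_0+K\le(1-\delta)n$ and $K+1\le n^{1-\delta}$.*

## 4 Average Approximation Errors

Chang, Narita, and Saito measure errors by a normalized Euclidean distance. On binary and ternary choice sets, it is
$$d_2(\rho,\hat\rho)=\Big(\frac1{|\mathcal D_3|}\sum_{D\in\mathcal D_3}\sum_{j\in D}(\rho(D,j)-\hat\rho(D,j))^2\Big)^{1/2}.$$
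Let $E_2(K)$ be the corresponding worst-case error.

**Proposition 3.** *For each $\delta\in(0,1)$ there are $c>0$ and $n_0$ such that, if $n\ge n_0$, $K+1\le cn$, and $K_0+K\le(1-\delta)n$, then for every specification*
$$\frac c{\sqrt{K+1}}\le E_2(K)\le\frac1{\sqrt{K+1}}.$$

Averaging removes the factor $\sqrt{\log n}$ and nothing else. In particular, the failure of low-dimensional models is not confined to a few exceptional choice sets.

## Appendix: Proofs

We use Hoeffding's and Bernstein's inequalities and two further results.

**Fact 1** (Warren, 1968; see Alon, 1995, for this form). *Let $0<P\le M$. A list of $M$ real polynomials of degree at most two in at most $P$ variables takes at most $(16eM/P)^P$ sign patterns in $\{-1,0,1\}^M$.*

**Fact 2** (Ball, 1989; Livshyts, Paouris, and Pivovarov, 2016). *If a random vector has independent coordinates with densities at most one, its orthogonal projection onto any $d$-dimensional subspace has density at most $2^{d/2}$.*

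By rescaling, every projection of the uniform distribution on $[-1,1]^k$ has density at most one.

## A Proof of Theorem 1(i)

Identify a ranking with a bijection $\pi:J\to[n]$, where larger values are better. Set $\alpha=0$ throughout.

Draw $K+1$ independent rankings $\pi_0,\dots,\pi_K$ from a distribution generating $\rho$, and let $\bar\rho$ be their empirical choice probabilities. There are at most $2^s(en/s)^s\le e^{2H}$ pairs $A\subset D\in\mathcal D_s$. For each pair, $\sum_{j\in A}(\bar\rho(D,j)-\rho(D,j))$ is centered and sub-Gaussian with variance proxy $1/(4(K+1))$. The maximum of these variables is $d_{TV}(\rho,\bar\rho)$, and its expectation is at most $\sqrt{H/(K+1)}$.

Fix a sample attaining this bound. Set $\eta=t\pi_0$ and $\xi_j=(\pi_a(j)-\pi_0(j))_{a\in[K]}$. Let $\beta/t$ be uniform on the origin and the $K$ unit vectors. As $t\to\infty$, the choice probabilities converge to $\bar\rho$. This proves the first bound.

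If $K=n$, every utility vector is available and the error is zero. Otherwise, partition $J$ into $n-K$ groups, each of size at least $\lfloor n/(n-K)\rfloor\ge n/(2(n-K))$. The vectors that sum to zero on every group form a $K$-dimensional space. Take a basis of this space as the latent characteristics.

Draw $\pi$ from the target, and independently select one uniform element from each group. Give each unselected $j$ the value $\pi(j)>0$. Give each selected element the nonpositive value that makes its group sum zero. Multiply this vector by $t$ and let $t\to\infty$. In the limit, the choice from $D$ agrees with that of $\pi$ unless the best element of $D$ was selected. That event has probability at most $2(n-K)/n$. ∎

## B Proof of Theorem 1(ii) and the Corollaries

We first define the scores and the target. We then state two lemmas and deduce the results from them.

**Scores.** For an integer $L\ge2$, put
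$$R=\log L,\qquad\Delta=2R/L,\qquad\theta_l=-R+(l-\tfrac12)\Delta\quad(l\in[L]).$$
Designate $N$ alternatives as *probes*, indexed by $i\in[N]$. Let $z=(z_{igy})\in[-1,1]^{N\times v\times k}$, and write $z_g$ for the $N\times k$ matrix with entries $z_{igy}$. A *type* is a pair $(g,h)\in[v]\times\{-1,1\}^k$. Its *scores* and *rounded scores* are
$$Y_i(g,h)=\frac1{\sqrt k}\sum_{y=1}^kz_{igy}h_y,\qquad Y_i^*(g,h)=-R+\Delta\,\#\{l:Y_i(g,h)>\theta_l\}.$$
We write $\mathbb E^*$ for expectation over a uniform type and $\mathbb E$ for expectation under a model.

**Readings.** A *reading* of a model is a list of random variables $\hat g\in[v]$, $\hat h\in\{-1,1\}^k$, and $\hat\theta_1,\dots,\hat\theta_L\in\mathbf R$. Each must be a measurable function of the utilities of the alternatives that are not probes. A reading defines *fitted scores*
$$\hat Y_i=-R+\Delta\,\#\{l:U_i>\hat\theta_l\}.$$
Define the $N\times k$ matrices
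$$M_g=v\sqrt k\;\mathbb E\big[\hat Y\hat h^\top1\{\hat g=g\}\big],\qquad M_g^*=\sqrt k\;\mathbb E^*\big[Y^*h^\top\mid g\big].$$
Let $|B|_{\rm av}$ be the average absolute value of the entries of a matrix $B$, and let $\|\cdot\|$ be the Euclidean norm. The reading is *$\gamma$-faithful* if
$$\frac1v\sum_g|M_g-M_g^*|_{\rm av}\le\gamma\qquad\text{and}\qquad\mathbb E\|\hat Y\|^2\le\mathbb E^*\|Y^*\|^2+\gamma N. \tag{2}$$

**Lemma 1.** *For each $\delta\in(0,1)$ there are $L$ and $\gamma\in(0,1)$ with the following property. Suppose that the positive integers $N,v,k$ satisfy*
$$k\le\gamma N,\qquad v\le N,\qquad K+1\le\gamma kv,\qquad K_0+K\le(1-\delta)N.$$
*Then, for all observed characteristics and every $\mu$, there is an array $z$ for which no model with $K$ latent characteristics has a $\gamma$-faithful reading.*

**The target.** Suppose that $v=Q\lambda$, and partition $[v]$ into blocks $V_1,\dots,V_Q$ of size $\lambda$. The alternatives other than the probes are:

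- *markers* $r_l$, for $l\in[L]$;
- *switches* $b_{yl}$, for $y\in[k]$ and $l\in[L]$;
- *selectors* $w_{qB}$, for $q\in[Q]$ and $B\subset V_q$.

The ranking of type $(g,h)$ has three tiers.

1. The top tier contains the switches $b_{yl}$ with $h_y=-1$ and the selectors $w_{qB}$ with $g\in V_q\setminus B$.
2. The middle tier contains the markers, ordered $r_L\succ\dots\succ r_1$, and the probes, with $i\succ r_l$ exactly when $Y_i(g,h)>\theta_l$. Each remaining switch $b_{yl}$ lies below $r_l$, with only switches between the two.
3. The bottom tier contains the remaining selectors.

Selectors in the same tier follow one fixed order, common to both tiers and all types. Other comparisons are settled arbitrarily. Let $\rho_z\in\mathcal P_r$ be generated by a uniform type.

**Lemma 2.** *Let $s\ge3$ and $Q\le\max\{1,(s-1)/3\}$. A model with $d_\infty(\rho_z,\hat\rho)\le\tau$ has a $C_L\sqrt k\,\tau$-faithful reading, where $C_L$ depends only on $L$.*

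### B.1 Proof of Theorem 1(ii)

Take $L$ and $\gamma$ from Lemma 1, applied with $\delta/2$. For large $n$, set
$$Q=\min\Big\{\max\Big\{1,\Big\lfloor\frac{s-1}3\Big\rfloor\Big\},\Big\lfloor\frac{\delta n}8\Big\rfloor\Big\},\qquad\lambda=\Big\lfloor\log_2\frac{\delta n}{4Q}\Big\rfloor,\qquad v=Q\lambda,\qquad k=\Big\lceil\frac{K+1}{\gamma v}\Big\rceil.$$
Then $\delta s/16\le Q\le s$ and $\lambda\ge\max\{1,\log_2(n/s)-\log_2(8/\delta)\}$. Hence $v\ge c_1H\ge c_1\log n$ for some $c_1>0$ depending only on $\delta$. It follows that $k=O(n/\log n)$.

The number of selectors is $Q2^\lambda\le\delta n/4$, and the number of markers and switches is $L+kL=o(n)$. Let all other alternatives be probes. For large $n$ we have $N\ge(1-\delta/2)n$, so $K_0+K\le(1-\delta/2)N$. The other conditions of Lemma 1 hold as well.

Let $z$ be the array from Lemma 1. By Lemma 2, every $\hat\rho\in\mathcal P_K$ satisfies $d_\infty(\rho_z,\hat\rho)>\gamma/(C_L\sqrt k)$. Since $k\le1+(K+1)/(\gamma c_1H)$, the result follows. ∎

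### B.2 Proof of Corollaries 1 and 2

By Theorem 1(i), $K=\min\{n,\lfloor H/\tau^2\rfloor\}$ gives $E(K)\le\tau$. For the converse, take $c$ from Theorem 1(ii) with $\delta=1/4$, and let $\tau_0=c/2$. If $E(K)\le\tau$, then either $K>n/4$ or $K+1\ge c^2H/\tau^2\ge4$. This proves Corollary 1.

Sufficiency in Corollary 2 is Theorem 1(i). If the minimum in that corollary stays above some $\delta>0$ along a subsequence, Theorem 1(ii) bounds $E(K)$ away from zero along it. ∎

### B.3 Proof of Lemma 1

Fix an absolute constant $\kappa\in(0,1/10)$ with $(16e/(10\kappa))^{10\kappa}\le e^{1/64}$, and put $p=\kappa/8192$. Choose $L$ so large that
$$\Delta\le1/128,\qquad2e^{-R^2/4}\le\Delta/2,\qquad C_0L^{1-\delta/2}\Delta\le1/8, \tag{3}$$
where $C_0$ is the absolute constant in Step 6. This is possible because $L^{1-\delta/2}\Delta=2L^{-\delta/2}\log L$. We then take $\gamma\le\min\{\Delta^2,\kappa\delta/8\}$ sufficiently small. Since $1\le k\le\gamma N$, this also makes $N$ as large as needed.

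Let $m=\lfloor\kappa kv\rfloor$. The hypothesis $K+1\le\gamma kv$ gives $K+1\le\delta m/4$.

***Step 1:** For every $z$ and $g$, we have $\mathbb E^*\|Y^*-Y\|^2\le\Delta^2N$ and $|M_g^*-z_g|_{\rm av}\le\Delta$.*

Fix $i$ and $g$, and let $h$ be uniform. We have $|Y_i^*-Y_i|\le\Delta/2+(|Y_i|-R)_+$. Hoeffding's inequality gives $\Pr(|Y_i|>t)\le2e^{-t^2/2}$, so $(|Y_i|-R)_+$ has second moment at most $4e^{-R^2/2}$. By (3), $Y_i^*-Y_i$ has second moment at most $\Delta^2$.

The variables $h_y$ are orthonormal, and $\sqrt k\,\mathbb E^*[Y_ih_y\mid g]=z_{igy}$. By Bessel's inequality, every row of $M_g^*-z_g$ has squared norm at most $k\Delta^2$. The second claim follows from the Cauchy–Schwarz inequality. □

***Step 2:** Let $z$ be uniform on its cube. With probability at least $1/2$ it is regular, meaning that*

*(a) $\big|\|Y(g,h)\|^2/N-1/3\big|\le\Delta^2$ for every type $(g,h)$;*

*(b) $|z_g-B|_{\rm av}\ge1/8$ for every $g$ and every matrix $B$ of rank at most $5\kappa k$.*

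For a fixed type, the $Y_i$ are independent and sub-Gaussian with variance proxy one, and they have second moment $1/3$. By Bernstein's inequality, (a) fails with probability at most $2v2^ke^{-c\Delta^4N}$, where $c$ is absolute. This is below $1/4$ for small $\gamma$.

For (b), fix $g$ and a sign pattern. If $B$ has this pattern, then
$$|z_{igy}-B_{iy}|\ge|z_{igy}|\,1\{\operatorname{sign}z_{igy}\ne\operatorname{sign}B_{iy}\}.$$
The variables on the right depend on $B$ only through the pattern. They are independent, lie in $[0,1]$, and have mean at least $1/4$. Their average is below $1/8$ with probability at most $e^{-Nk/32}$.

The entries of a matrix of rank at most $5\kappa k$ are quadratic polynomials in at most $5\kappa k(N+k)\le10\kappa Nk$ variables. By Fact 1, there are at most $e^{Nk/64}$ patterns. Thus (b) fails with probability at most $ve^{-Nk/64}<1/4$. □

In Steps 3–5, fix a regular $z$ and a model with a $\gamma$-faithful reading.

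***Step 3:** $\mathbb E\|\hat Y-Y(\hat g,\hat h)\|^2\le6\Delta^2N$.*

Expand $\mathbb E\|\hat Y-Y(\hat g,\hat h)\|^2/N$ and $\mathbb E^*\|Y^*-Y\|^2/N$, and compare the terms. By (2), $\mathbb E\|\hat Y\|^2/N$ exceeds its counterpart by at most $\gamma$. By (a), the terms containing $\|Y\|^2$ differ by at most $2\Delta^2$. For the cross term,
$$\frac1N\,\mathbb E\big[\hat Y\cdot Y(\hat g,\hat h)\big]=\frac1{Nvk}\sum_{i,g,y}z_{igy}(M_g)_{iy}.$$
The same identity holds under $\mathbb E^*$ with $Y^*$ and $M_g^*$. Since $|z_{igy}|\le1$, these two quantities differ by at most $\gamma$. By Step 1, the total is at most $\Delta^2+\gamma+2\Delta^2+2\gamma\le6\Delta^2$. □

Together with (a), Step 3 gives $\mathbb E\|\hat Y\|^2\le N$.

***Step 4:** If $W_1,\dots,W_v$ are subspaces of $\mathbf R^k$ with $\sum_g\dim W_g\le m$, then*
$$\Pr\big(\operatorname{dist}(\hat h,W_{\hat g})\ge\sqrt{pk}\big)\ge p.$$

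Let $f$ be the projection of $\hat h$ onto $W_{\hat g}^\perp$, and put
$$\sigma^2=\mathbb E\|f\|^2/k,\qquad B_g=v\sqrt k\;\mathbb E\big[\hat Yf^\top1\{\hat g=g\}\big].$$
The rows of $M_g-B_g$ lie in $W_g$. Let $\|\cdot\|_*$ denote the sum of singular values. The triangle and Cauchy–Schwarz inequalities give
$$\frac1v\sum_g\|B_g\|_*\le\sqrt k\;\mathbb E\big[\|\hat Y\|\,\|f\|\big]\le\sigma k\sqrt N.$$
By Markov's inequality, some $g$ satisfies all three of
$$\dim W_g\le4\kappa k,\qquad\|B_g\|_*\le4\sigma k\sqrt N,\qquad|M_g-M_g^*|_{\rm av}\le4\gamma.$$

Remove the $\lfloor\kappa k\rfloor$ leading terms from the singular value decomposition of $B_g$, and call the remainder $B'$. Its largest singular value is at most $\|B_g\|_*/(\kappa k)$. Its squared Frobenius norm is therefore at most $\|B_g\|_*^2/(\kappa k)$, which gives $|B'|_{\rm av}\le4\sigma/\sqrt\kappa$.

The matrix $M_g-B'$ has rank at most $5\kappa k$. By (b) and Step 1,
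$$\frac18\le|z_g-(M_g-B')|_{\rm av}\le\Delta+4\gamma+\frac{4\sigma}{\sqrt\kappa}\le\frac1{16}+\frac{4\sigma}{\sqrt\kappa}.$$
Hence $\sigma^2\ge\kappa/4096=2p$. The claim follows because $\|f\|^2/k\le1$. □

Call a sequence of types $(g_a,h^a)_{a\in[m]}$ *spread* if each $h^a$ is at distance at least $\sqrt{pk}$ from the span of $\{h^{a'}:a'<a,\ g_{a'}=g_a\}$. Let $T=\lceil4m/p\rceil$.

***Step 5:** Draw $T$ independent consumers from the model. With probability at least $1/2$, there is a subsequence of $m$ consumers whose types under the reading form a spread sequence $(g_a,h^a)$ and whose fitted scores $\hat Y^a$ satisfy*
$$\sum_{a=1}^m\|\hat Y^a-Y(g_a,h^a)\|^2\le12\Delta^2mN/p. \tag{4}$$

Draw consumers one at a time. Let $W_g$ be the span of the vectors $\hat h$ of previously accepted consumers with $\hat g=g$. Accept the next consumer if
$$\operatorname{dist}(\hat h,W_{\hat g})\ge\sqrt{pk}\qquad\text{and}\qquad\|\hat Y-Y(\hat g,\hat h)\|^2\le12\Delta^2N/p.$$
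Until $m$ consumers are accepted, Steps 3 and 4 give a conditional acceptance probability of at least $p-p/2$. The expected number of draws needed is thus at most $2m/p\le T/2$. Markov's inequality proves the claim. □

***Step 6:** For some regular $z$, no model has a $\gamma$-faithful reading.*

Draw a uniform $z$ and, independently, shocks $\varepsilon^1,\dots,\varepsilon^T$ that are independent with law $\mu$. For indices $t_1<\dots<t_m$, let $\mathcal F(t_1,\dots,t_m)$ be the set of all $m\times N$ matrices with entries
$$-R+\Delta\,\#\{l:\alpha_a\cdot x_i+\beta_a\cdot\xi_i+\eta_i+\varepsilon_i^{t_a}>\hat\theta_{al}\},$$
as $\alpha_a,\beta_a,\xi_i,\eta_i,\hat\theta_{al}$ range over all real values. This set does not depend on $z$.

Let $\mathcal E$ be the event that (4) holds for some indices, some spread sequence, and the rows $\hat Y^a$ of some matrix in $\mathcal F(t_1,\dots,t_m)$. This event depends only on $z$ and the shocks. It is semialgebraic, hence measurable.

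Suppose that every regular $z$ admits a model with a $\gamma$-faithful reading. All these models have the same shock law $\mu$, so Step 5 gives $\Pr(\mathcal E\mid z)\ge1/2$ for every regular $z$. By Step 2, $\Pr(\mathcal E)\ge1/4$.

Now condition on the shocks instead. There are at most $2^T\le2^{mN}$ choices of indices and at most $(v2^k)^m\le4^{mN}$ sequences of types. For given indices, a matrix in $\mathcal F$ is determined by the signs of $mNL$ polynomials of degree at most two. The number of variables is
$$N(K+1)+m(K_0+K+L)\le(1-\delta/2)mN,$$
because $K+1\le\delta m/4$ and $L\le\delta N/4$. Fact 1 gives $|\mathcal F|\le(32eL)^{(1-\delta/2)mN}$.

Fix a spread sequence, and let $m_g$ count the indices $a$ with $g_a=g$. For each $(i,g)$, apply Gram–Schmidt orthogonalization to the corresponding vectors $h^a$. This expresses $(Y_i(g,h^a))_{a:g_a=g}$ as an orthogonal projection of $(z_{igy})_y$ followed by a triangular map with diagonal entries at least $\sqrt p$. By Fact 2, this vector has density at most $p^{-m_g/2}$. These vectors are independent across $(i,g)$, so the matrix $(Y_i(g_a,h^a))_{a,i}$ has density at most $p^{-mN/2}$.

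A ball of radius $r\sqrt d$ in $\mathbf R^d$ has volume at most $(2\pi er^2)^{d/2}$. For a fixed spread sequence and a fixed matrix in $\mathcal F$, inequality (4) therefore has probability at most $(24\pi e\Delta^2/p^2)^{mN/2}$. A union bound gives
$$\Pr(\mathcal E)\le\Big(8\,(32eL)^{1-\delta/2}\,\frac{\sqrt{24\pi e}\,\Delta}p\Big)^{mN}\le\big(C_0L^{1-\delta/2}\Delta\big)^{mN},$$
where $C_0=256e\sqrt{24\pi e}/p$. By (3), this is at most $1/8$, a contradiction. ∎

### B.4 Proof of Lemma 2

Constants in $O(\cdot)$ depend only on $L$. Call an event about the ranking *accurate* if its probabilities under the model and the target differ by $O(\tau)$. Call two events *equivalent* if their symmetric difference has model probability $O(\tau)$. Write $[a\succ F]$ for the event that $a$ beats every member of the set $F$.

For $A\subset[v]$, let
$$S(A)=\{w_{q,A\cap V_q}:q\in[Q]\}.$$
Under the target, $[r_l\succ S(A)]$ occurs exactly when $g\in A$.

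***Step 1:** Every event determined by the order of three alternatives is accurate.*

Under any random utility model, $\Pr(a\succ b\succ c)=\rho(\{b,c\},b)-\rho(\{a,b,c\},b)$. □

***Step 2:** The event $[r_l\succ F]$ is accurate for $F\subset\{i,b_{yl}\}\cup S(A)$. The event $[r_1\succ F]$ is accurate for $F\subset S(A)\cup S(B)\cup S(C)$.*

If $s\ge4$, the choice sets involved have size at most $\max\{Q+3,3Q+1\}\le s$, and the claim is immediate.

If $s=3$, then $Q=1$, and only events $[r\succ\{a,b,c\}]$ with three distinct alternatives need an argument. In the first case, let $a=i$ and $b=b_{yl}$, and let $c$ be the selector. In the second case, let $a$ be the lowest of the three selectors in their fixed order. In both cases, the target gives probability zero to each of
$$a\succ b\succ r,\qquad r\succ a\succ b,\qquad a\succ c\succ r.$$
By Step 1, the model gives them probability $O(\tau)$. Outside these three events, $[a\succ\{b,c\}]$ coincides with $[a\succ r]\cap[r\succ\{b,c\}]$. Therefore
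$$\Pr[r\succ\{a,b,c\}]=\Pr[r\succ\{b,c\}]-\Pr[a\succ\{b,c\}]$$
holds exactly under the target and up to $O(\tau)$ under the model. Both events on the right are accurate. □

Let $G(A)$ be the indicator of $[r_1\succ S(A)]$.

***Step 3:** There is a function $\hat g\in[v]$ of $(G(A))_{A\subset[v]}$ such that $\Pr(G(A)\ne1\{\hat g\in A\})=O(\tau)$ for every $A$.*

By Step 2 and inclusion–exclusion, every event determined by three of the variables $G(A)$ is accurate. Write $\oplus$ for addition modulo two. For all fixed $A$ and $B$, the identities
$$G(A\triangle B)=G(A)\oplus G(B),\qquad G(A\cap B)=G(A)G(B),\qquad G([v])=1 \tag{5}$$
hold under the target. They therefore fail with model probability $O(\tau)$.

For a given realization of $G$, let $\phi$ be the fraction of pairs $(A,B)$ that violate the first identity. Then $\mathbb E\phi=O(\tau)$. For $\Lambda\subset[v]$, put
$$\chi_\Lambda(A)=|A\cap\Lambda|\bmod2,\qquad u_\Lambda=2^{-v}\sum_A(-1)^{G(A)+\chi_\Lambda(A)}.$$
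As in Bellare et al. (1996), Fourier expansion and Parseval's identity give
$$1-2\phi=\sum_\Lambda u_\Lambda^3\le\max_\Lambda u_\Lambda.$$
Choose a maximizer $\Lambda$ by a fixed rule. Then $\chi_\Lambda$ differs from $G$ on at most a fraction $\phi$ of all sets.

Now fix $A$, and draw $B$ uniformly and independently. Both $B$ and $A\triangle B$ are uniform. Except with probability $O(\tau)+2\mathbb E\phi=O(\tau)$,
$$G(A)=G(B)\oplus G(A\triangle B)=\chi_\Lambda(B)\oplus\chi_\Lambda(A\triangle B)=\chi_\Lambda(A).$$
It follows that, for fixed $A$ and $B$, the function $\chi_\Lambda$ also satisfies the last two identities in (5), except with probability $O(\tau)$.

The third identity fails if $\Lambda$ is empty. If $|\Lambda|\ge2$, then
$$\chi_\Lambda(A\cap B)\oplus\chi_\Lambda(A)\chi_\Lambda(B)=\sum_{g,g'\in\Lambda,\ g\ne g'}1\{g\in A\}1\{g'\in B\}\bmod2$$
is a nonzero bilinear form over the field with two elements. It equals one on at least a quarter of all pairs $(A,B)$. Hence $\Pr(|\Lambda|\ne1)=O(\tau)$. Let $\hat g$ be the element of $\Lambda$ when $|\Lambda|=1$, and let $\hat g=1$ otherwise. □

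Complete the reading by setting $\hat\theta_l=U_{r_l}$ and letting $\hat h_y=1$ exactly when $r_1\succ b_{y1}$.

***Step 4:** This reading is $O(\sqrt k\,\tau)$-faithful.*

The events $[r_1\succ b_{y1}]$, $[r_l\succ b_{y1}]$, and $[r_l\succ b_{yl}]$ coincide under the target. Each consecutive pair involves at most three alternatives, so the events are equivalent by Step 1.

The events $[r_1\succ S(A)]$ and $[r_l\succ S(A)]$ have model probabilities within $O(\tau)$ of each other. The first implies the second unless $r_1\succ r_l$, which has probability at most $\tau$. These two events are therefore equivalent as well.

By Step 3, the event
$$\{r_l\succ i\}\cap\{\hat h_y=1\}\cap\{\hat g\in A\}$$
is thus equivalent to $[r_l\succ\{i,b_{yl}\}\cup S(A)]$. By Step 2, its probability is within $O(\tau)$ of the target probability of $\{Y_i\le\theta_l,\ h_y=1,\ g\in A\}$. The same holds after dropping either or both of the first two conditions. Since
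$$\hat Y_i=R-\Delta\sum_l1\{r_l\succ i\},\qquad\hat h_y=2\cdot1\{\hat h_y=1\}-1,$$
we obtain, for all $i$, $y$, and $A$,
$$\Big|\mathbb E\big[\hat Y_i\hat h_y1\{\hat g\in A\}\big]-\mathbb E^*\big[Y_i^*h_y1\{g\in A\}\big]\Big|=O(\tau). \tag{6}$$

Apply (6) to $A=\{g:(M_g-M_g^*)_{iy}>0\}$ and to its complement. This gives $v^{-1}\sum_g|(M_g-M_g^*)_{iy}|=O(\sqrt k\,\tau)$, and averaging over $(i,y)$ gives the first condition in (2).

Finally, $\hat Y_i^2$ is a fixed linear combination of indicators of events on the triples $\{i,r_l,r_{l'}\}$. Step 1 gives the second condition. ∎

## C Proofs of the Propositions

### C.1 Proof of Proposition 1

The upper bound is unaffected, and Lemma 2 applies to any random utilities without ties. Steps 1–4 of the proof of Lemma 1 do not use the form (1).

After Step 4, fix a value of $(\zeta_i)_{i\in[N]}$ conditional on which the inequality in Step 3 still holds. The reading and $\varepsilon$ are independent of these variables. Conditioning therefore preserves both the conclusion of Step 4 and the law of $\varepsilon$. Absorb the fixed values $\zeta_i$ into $\eta_i$. The utilities of the probes now have the form (1), so Steps 5 and 6 apply unchanged. ∎

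### C.2 Proof of Proposition 2

Take $L$ and $\gamma$ as in Section B.1. Set $v=\lfloor(\delta/2)\log_2n\rfloor$ and $k=\lceil(K+1)/(\gamma v)\rceil$. We construct a target for which the conclusion of Lemma 2 follows from binary choice sets alone.

Keep the markers and probes. Replace the switches and selectors by *gates* $b(y,A,l)$, where $y\in\{0,\dots,k\}$, $A\subset[v]$, and $l\in[L]$. Each gate has a *low slot* just below $r_l$ and a *high slot* above all markers and probes. The high slots are ordered in the same way as the low slots. With the convention $h_0=1$, the gate occupies its low slot exactly when $h_y=1$ and $g\in A$.

Each slot is enclosed by two alternatives of its own, called *guards*. Guards and markers have the same order for all types. No probe lies above a guard of a high slot, or between $r_l$ and a guard of a low slot attached to $r_l$. There are $L+5(k+1)L2^v=o(n)$ alternatives other than probes, so Lemma 1 applies.

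Suppose that the model has error at most $\tau$ on binary sets. Any bounded collection of guards and markers is then correctly ordered, except with probability $O(\tau)$. Up to $O(\tau)$, the probability that another alternative lies between two of them is a difference of binary choice probabilities. Hence every event involving one alternative and boundedly many guards and markers is accurate. This gives the second condition in (2).

For a gate $b=b(y,A,l)$, let $X_b=1\{r_l\succ b\}$. Except with probability $O(\tau)$, the gate lies between the guards of one of its slots, and $X_b=1$ exactly when that slot is the low one. If the slots of $b'$ are above the corresponding slots of $b$, then $[b\succ b']$ is equivalent to $\{X_b=0,X_{b'}=1\}$, with equality under the target. Thus the means of all $X_b$ and all $X_bX_{b'}$ are within $O(\tau)$ of their target values.

For binary variables, the expression
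$$XX'-2X''(X+X')+3X''$$
is a nonnegative integer that vanishes exactly when $X''=XX'$. Taking expectations shows that any identity $X_{b''}=X_bX_{b'}$ that holds under the target fails with model probability $O(\tau)$.

Put $G(A)=X_{b(0,A,1)}$. Then $G(A)G(B)=G(A\cap B)$ except with probability $O(\tau)$. Products of three variables $G(A)$ therefore have means within $O(\tau)$ of their target values. This is all that Step 3 in Section B.4 requires, so that step provides $\hat g$.

Set $\hat h_y=2X_{b(y,[v],1)}-1$ for $y\in[k]$, set $\hat h_0=1$, and let $\hat\theta_l=U_{r_l}$. The product identities make $\{X_{b(y,A,l)}=1\}$ equivalent to $\{\hat h_y=1,\hat g\in A\}$. By the restrictions on the positions of probes, the accurate event $[i\succ b(y,A,l)]$ is equivalent to $\{i\succ r_l,\ \hat h_y=1,\ \hat g\in A\}$. These statements, including the case $y=0$, give (6).

The reading is therefore $O(\sqrt k\,\tau)$-faithful. Since $k\le1+O((K+1)/\log n)$, Lemma 1 gives the result. ∎

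### C.3 Proof of Proposition 3

For the sample in Section A, the expectation of $\sum_{j\in D}(\bar\rho(D,j)-\rho(D,j))^2$ is at most $1/(K+1)$ for each $D$. This proves the upper bound.

For the lower bound, take $L$ and $\gamma$ as in Section B.1, and let $v=1$ and $k=\lceil(K+1)/\gamma\rceil$. Constants now depend only on $\delta$. For small $c$, we have $k\le\min\{\gamma n/2,\delta n/16\}$. Modify the target so that the alternatives other than probes are:

- $\lfloor\delta n/(8L)\rfloor$ copies of each marker $r_l$;
- $\lfloor\delta n/(8k)\rfloor$ copies of each switch $b_{y1}$;
- $\lfloor\delta n/8\rfloor$ dummy alternatives, always ranked last.

Copies of the same alternative are adjacent in every ranking. Then $N\ge(1-\delta/2)n$, and we take $z$ from Lemma 1. Let $\rho$ be the resulting target, and suppose that $d_2(\rho,\hat\rho)=\tau$.

Choose independently and uniformly one copy $r_l$ of each marker, one copy $b_y$ of each switch, and one dummy $o$. For each $(i,y)$, put $F_{iy}=\{i,b_y,o,r_1,\dots,r_L\}$ and
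$$\tau_{iy}=\sum_{D\subset F_{iy},\ |D|=3}\ \max_{j\in D}|\rho(D,j)-\hat\rho(D,j)|.$$
If $i$ and $y$ are also uniform, the members of $F_{iy}$ are independent and uniform on disjoint sets, each containing a constant fraction of $J$. By the Cauchy–Schwarz inequality, the expectation of $\tau_{iy}$ is $O(\tau)$. Fix copies and a dummy for which the average of $\tau_{iy}$ over $(i,y)$ is $O(\tau)$.

For distinct $a,b\in F_{iy}\setminus\{o\}$,
$$\hat\rho(\{a,b\},a)\ge\hat\rho(\{a,b,o\},a)\ge\rho(\{a,b\},a)-\tau_{iy}.$$
Exchanging $a$ and $b$ shows that these binary errors are also at most $\tau_{iy}$.

Set $\hat g=1$. Steps 1 and 4 in Section B.4 now apply to each $(i,y)$, with $b_y$ in place of every $b_{yl}$, with $\tau_{iy}$ in place of $\tau$, and with no selectors. Averaging over $(i,y)$ yields an $O(\sqrt k\,\tau)$-faithful reading. By Lemma 1, $\tau\ge c/\sqrt{K+1}$ after decreasing $c$ if necessary. ∎

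## References

Alon, N. (1995). Tools from higher algebra. In *Handbook of Combinatorics*. Elsevier.

Alon, N., P. Frankl, and V. Rödl (1985). Geometrical realization of set systems and probabilistic communication complexity. *FOCS*.

Arvanitakis, D., V. Chatziafratis, and Y. Luo (2026). Provable accuracy collapse in embedding-based representations under dimensionality mismatch. arXiv:2605.03346.

Athey, S., and G. Imbens (2007). Discrete choice models with multiple unobserved choice characteristics. *International Economic Review* 48.

Ball, K. (1989). Volumes of sections of cubes and related problems. In *Geometric Aspects of Functional Analysis*, Lecture Notes in Mathematics 1376.

Bellare, M., D. Coppersmith, J. Håstad, M. Kiwi, and M. Sudan (1996). Linearity testing in characteristic two. *IEEE Transactions on Information Theory* 42.

Bellare, M., O. Goldreich, and M. Sudan (1998). Free bits, PCPs, and nonapproximability: towards tight results. *SIAM Journal on Computing* 27.

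Blum, M., M. Luby, and R. Rubinfeld (1993). Self-testing/correcting with applications to numerical problems. *Journal of Computer and System Sciences* 47.

Bogomolnaia, A., and J.-F. Laslier (2007). Euclidean preferences. *Journal of Mathematical Economics* 43.

Bun, M., J. Ullman, and S. Vadhan (2014). Fingerprinting codes and the price of approximate differential privacy. *STOC*.

Chang, H., Y. Narita, and K. Saito (2022). Approximating choice data by discrete choice models. arXiv:2205.01882.

Chierichetti, F., M. Giacchini, R. Kumar, A. Panconesi, E. Tani, and A. Tomkins (2026). Sketching intersection profiles: a simple proof and three applications. arXiv:2606.13182.

Chierichetti, F., R. Kumar, and A. Tomkins (2021). Light RUMs. *ICML*, PMLR 139.

Chow, C. K. (1961). On the characterization of threshold functions. *Symposium on Switching Circuit Theory and Logical Design*.

Elrod, T., and M. Keane (1995). A factor-analytic probit model for representing the market structure in panel data. *Journal of Marketing Research* 32.

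Goettler, R., and R. Shachar (2001). Spatial competition in the network television industry. *RAND Journal of Economics* 32.

Larsen, K. G., and J. Nelson (2017). Optimality of the Johnson–Lindenstrauss lemma. *FOCS*.

Liberty, E., M. Mitzenmacher, J. Thaler, and J. Ullman (2016). Space lower bounds for itemset frequency sketches. *PODS*. arXiv:1407.3740.

Livshyts, G., G. Paouris, and P. Pivovarov (2016). On sharp bounds for marginal densities of product measures. *Israel Journal of Mathematics* 216.

McFadden, D., and K. Train (2000). Mixed MNL models for discrete response. *Journal of Applied Econometrics* 15.

Ruiz, F., S. Athey, and D. Blei (2020). SHOPPER: a probabilistic model of consumer choice with substitutes and complements. *Annals of Applied Statistics* 14.

Warren, H. (1968). Lower bounds for approximation by nonlinear manifolds. *Transactions of the American Mathematical Society* 133.
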